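\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{On the existence of Bergman metrics for parabolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
A domain in the complex plane carries a nonzero square integrable holomorphic function only if it carries a nonconstant subharmonic function that is bounded above. We show that the corresponding statement is false for pseudoconvex domains in every dimension $n\ge2$. We construct a pseudoconvex domain $\Omega\subset\C^n$ with the following properties:
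\begin{enumerate}
\item[(1)] Every plurisubharmonic function on $\Omega$ that is bounded above is constant.
\item[(2)] The boundary of $\Omega$ is smooth and Levi flat.
\item[(3)] The volume of $\Omega$ is finite, and all polynomials are square integrable on $\Omega$.
\item[(4)] The Bergman metric of $\Omega$ exists and is complete.
\item[(5)] $\Omega$ is Kobayashi complete and carries a complete K\"ahler--Einstein metric.
\end{enumerate}
}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
This paper is about the relation between two classes of functions on an unbounded pseudoconvex domain $\Omega\subset\C^n$. The first is the Bergman space $A^2(\Omega)$ of square integrable holomorphic functions. The second consists of the plurisubharmonic functions that are bounded above. Following \cite{AS}, we call $\Omega$ {\it parabolic} if all functions of the second class are constant. For $n=1$ the relation is classical: $A^2(\Omega)=\{0\}$ if $\Omega$ is parabolic, and $\dim A^2(\Omega)=\infty$ otherwise (see \cite{Ca} and \cite{Wi}). For $n\ge2$ the product of a disk with $\C^{n-1}$ shows that a nonparabolic domain can have a trivial Bergman space. We consider the other implication:

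\vspace{2mm}
\noindent{\it If a pseudoconvex domain in $\C^n$ has a nontrivial Bergman space, or even a complete Bergman metric, must it carry a nonconstant plurisubharmonic function that is bounded above?}

\vspace{2mm}
The question asks for a weak converse to the known existence criteria, which use such functions as weights in $L^2$-estimates. Chen and Zhang \cite{CZ} obtain the Bergman metric from a bounded continuous strictly plurisubharmonic function. Gallagher, Harz and Herbort \cite{GHH} obtain $\dim A^2(\Omega)=\infty$ from one plurisubharmonic function that is bounded above, has zero Lelong numbers, and is strictly plurisubharmonic near some point. Shcherbina and Zhang \cite{SZ} obtain the Bergman metric when such a function is available for every point. The criteria of B\l ocki and Zwonek \cite{BZ} are stated in terms of the pluricomplex Green function.

The closest earlier example that we know is also due to Shcherbina and Zhang \cite{SZ}. It is a Kobayashi and Bergman complete domain in $\C^2$ with no nonconstant bounded holomorphic functions and with a nonempty core. (The core, introduced in \cite{HST}, is the set of points at which no smooth plurisubharmonic function that is bounded above is strictly plurisubharmonic.) That domain is strictly pseudoconvex, so it has many bounded plurisubharmonic functions. The domain with one-dimensional Bergman space by which Yuan \cite{Yu} recently disproved Wiegerinck's conjecture is not parabolic either, since it carries a nonconstant bounded pluriharmonic function. We know of no earlier example, in any dimension, of a parabolic domain in $\C^n$ with $A^2(\Omega)\ne\{0\}$.

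We answer the question in the negative for all $n\ge2$. The answer stays negative if one assumes in addition that the boundary is smooth, that the volume is finite, and that the Bergman, Kobayashi and K\"ahler--Einstein metrics are all complete. Below, $\lambda$ denotes Lebesgue measure.

\begin{maintheorem}
Let $n\ge2$, let $E\subset\C^n$ be a nonempty polynomially convex compact set, and let $\varepsilon>0$. Then $E$ is contained in a pseudoconvex domain $\Omega\subset\C^n$ with the following properties:
\begin{enumerate}
\item[(1)] Every plurisubharmonic function on $\Omega$ that is bounded above is constant.
\item[(2)] The boundary $\partial\Omega$ is a $C^\infty$-smooth Levi flat real hypersurface.
\item[(3)] $\lambda(\Omega\setminus E)<\varepsilon$, and every holomorphic polynomial belongs to $A^2(\Omega)$.
\item[(4)] The Bergman metric of $\Omega$ exists and is complete.
\item[(5)] $\Omega$ is Kobayashi complete and carries a complete K\"ahler--Einstein metric of negative Ricci curvature.
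\end{enumerate}
\end{maintheorem}

No regularity is assumed of the functions in (1). Hence the core of $\Omega$ is all of $\Omega$, whichever class of plurisubharmonic functions is used to define it, and the pluricomplex Green function of $\Omega$ is identically $-\infty$. None of the criteria above applies to $\Omega$. Note also that $E$ can be a closed ball. Then $\Omega$ is obtained from the ball by adding a set of arbitrarily small volume.

The domain is a limit of sets $\{|P_j|<1\}$, where the $P_j$ are rational functions and $P_{j+1}$ is a small perturbation of a high power of $P_j$. A plurisubharmonic function bounded above on such a set is constant on the level sets of $P_j$, so it is a subharmonic function of one variable. We arrange that $P_j$ maps a large compact set into a very small disk, where this function is almost constant. A random choice of the coefficients makes the volume added at each step as small as we wish, and so the Bergman metric survives the passage to the limit.

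Two ingredients are old. The use of high powers to reduce the number of functions defining a polyhedron goes back to Bishop \cite{Bi}. Perturbed high powers were used by Stens\o nes \cite{St} to construct Fatou--Bieberbach domains with smooth boundary. Her domains are parabolic, but they are biholomorphic to Euclidean space and so have trivial Bergman spaces.

\section{Preliminaries}

\noindent
We fix notation and state the known results on which the proof rests. We write $\Delta_\rho=\{\zeta\in\C:|\zeta|<\rho\}$ and $\Delta=\Delta_1$. Further, $\|z\|=\max_i|z_i|$ and $U_\rho=\{z\in\C^n:\|z\|<\rho\}$. Paths are piecewise $C^1$, and open sets may be disconnected.

\begin{definition}
Let $B$ be an open ball, $L$ a nonempty compact set, and $W\subset\C^n$ an open set containing $B\cup L$. We put
\[
\omega(L,W)=\sup\{u(z)+1\},
\]
where the supremum is over all $z\in L$ and all plurisubharmonic functions $u$ on $W$ with $u\le0$ on $W$ and $u\le-1$ on $B$.
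\end{definition}

The ball $B$ will be fixed throughout. Replacing $u$ by $\max(u,-1)$, we see that it suffices to consider functions with $-1\le u\le0$.

\begin{lemma}\label{l:exh}
Assume that $\overline B\cup L\subset W$ and $\omega(L,W)<\eta$. Then there is an open set $W'\Subset W$ containing $\overline B\cup L$ with $\omega(L,W')<\eta$.
\end{lemma}

\begin{proof}
Suppose not. Exhaust $W$ by increasing open sets $W_k\Subset W$ containing $\overline B\cup L$. There are plurisubharmonic functions $u_k$ on $W_k$ with $-1\le u_k\le0$, with $u_k=-1$ on $B$, and with $\sup_Lu_k+1>\eta-1/k$. A subsequence converges in $L^1_{\rm loc}(W)$ to a plurisubharmonic function $u$ with $u\le0$ on $W$ and $u=-1$ on $B$. By Hartogs' lemma, $\sup_Lu+1\ge\eta$ (for both facts see \cite[Section 3.2]{Ho}). This contradicts $\omega(L,W)<\eta$.
\end{proof}

\begin{lemma}\label{l:alg}
A plurisubharmonic function that is bounded above on a smooth irreducible complex affine variety is constant.
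\end{lemma}

\begin{proof}
The variety is the complement of an analytic set in a connected projective manifold. The function extends plurisubharmonically across this set, and the maximum principle applies.
\end{proof}

We need Bertini's irreducibility theorem in the following form \cite[Th\'eor\`eme 6.3]{Jo}.

\begin{theorem}\label{t:bertini}
Let $\varphi=(\varphi_1,\dots,\varphi_M)$ be a regular map from an irreducible complex affine variety $X$ to $\C^M$ whose image has dimension at least two. Then the set $\{b_1\varphi_1+\dots+b_M\varphi_M=c\}\subset X$ is nonempty and irreducible for all $(b,c)$ in a nonempty Zariski open subset of $\C^M\times\C$.
\end{theorem}

For an open set $W\subset\C^n$ let $K_W(z,\zeta)$ be the Bergman kernel, and put $K_W(z)=K_W(z,z)$. Where $K_W(z)>0$, the Bergman pseudometric is given by
\begin{equation}\label{e:beta}
\beta_W(z;v)^2=\sum_{i,l}\frac{\partial^2\log K_W}{\partial z_i\,\partial\bar z_l}(z)\,v_i\bar v_l=\frac{M_W(z;v)^2}{K_W(z)},
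\end{equation}
where
\[
M_W(z;v)=\sup\{|df_z(v)|:f\in A^2(W),\ f(z)=0,\ \|f\|_{L^2(W)}\le1\}.
\]
The second equality in \eqref{e:beta} holds equally for any closed subspace of $A^2(W)$ and its reproducing kernel. The function $K_W$ decreases when $W$ increases. If open sets $W_k$ increase to a bounded open set $W$, then $K_{W_k}\to K_W$ locally uniformly. For these facts see \cite{JP}.

The next three theorems are due, in this order, to Berndtsson \cite[Theorem 1.1]{Be}, to B\l ocki--Pflug \cite{BP} and Herbort \cite{He}, and to Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}.

\begin{theorem}\label{t:bern}
Let $\mathcal D\subset\C_t\times\C^n_z$ be a pseudoconvex domain with slices $\mathcal D_t\subset\C^n$. Then $\log K_{\mathcal D_t}(z)$ is plurisubharmonic on $\mathcal D$ or identically $-\infty$.
\end{theorem}

\begin{theorem}\label{t:hyper}
If a bounded domain in $\C^n$ has a negative continuous plurisubharmonic exhaustion function, then its Bergman metric is complete.
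\end{theorem}

\begin{theorem}\label{t:ke}
Every bounded pseudoconvex domain in $\C^n$ carries a unique complete K\"ahler metric $g$ with ${\rm Ric}(g)=-g$.
\end{theorem}

\section{Construction of the functions $F_N$}

\noindent
Fix $n\ge2$ and a number $A>0$, to be specified in Section 6. Put
\[
G(z)=\prod_{i=1}^n(z_i^2-A^2),\qquad Z=\{G=0\},\qquad X=\C^n\setminus Z=(\C\setminus\{A,-A\})^n.
\]
Let $\A=\C[z_1,\dots,z_n,1/G]$ be the algebra of regular functions on $X$. A {\it weight} is a finite sum $w=\sum_l|f_l|^2$ with $f_l\in\A$.

\begin{definition}
A function $P\in\A$ is {\it admissible} if it can be written as
\begin{equation}\label{e:adm}
P=c\,G^{-d}+\sum_{k=0}^{d-1}c_k(z)\,G^{-k},
\end{equation}
where $d\ge1$, $c$ is a nonzero constant, and the $c_k$ are polynomials. It is {\it regular} if, moreover, it has no critical value of modulus one. We write $\Omega(P)=\{z\in X:|P(z)|<1\}$.
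\end{definition}

An admissible function extends to a holomorphic map from $\C^n$ to the Riemann sphere, with $P^{-1}(\infty)=Z$. So the closure of $\Omega(P)$ in $\C^n$ lies in $X$. Reading \eqref{e:adm} as an equation for $1/G$ with constant leading coefficient, we see that $|1/G|$ is bounded by a polynomial in $\|z\|$ and $|P|$. Hence every weight $w$ satisfies
\begin{equation}\label{e:growth}
w\le C(1+\|z\|+|P|)^{k}\quad\text{on }X
\end{equation}
for some $C$ and $k$.

By a {\it defining function} of an open set $W$ we mean a real $C^\infty$ function $r$ on $\C^n$ with $W=\{r<0\}$ and $dr\ne0$ on $\{r=0\}$. If $P$ is regular, then $(|P|^2-1)/(|P|^2+1)$ is a defining function of $\Omega(P)$. In this case $\partial\Omega(P)=\{|P|=1\}$ is Levi flat, because $\log|P|$ is pluriharmonic near it.

\vspace{2mm}
In Sections 3--5 we fix an admissible function $P$, a number $R>0$, and nonconstant polynomials $q_1,\dots,q_s$ with $s\ge n$ and $q_i=z_i/R$ for $i\le n$. We put
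\[
m=\max(|P|,|q_1|,\dots,|q_s|),\qquad D=\{z\in X:m(z)<1\}.
\]
The function $m$ is continuous, $\log m$ is plurisubharmonic, and the sets $\{m\le t\}$ are compact in $X$. We assume that $\overline B\subset D$. For every positive integer $N$ we set
\[
\delta_N=e^{-\sqrt N}.
\]
This sequence tends to zero faster than every power of $1/N$ and more slowly than every geometric sequence. Both properties will be used.

\begin{lemma}\label{l:choice}
Let $w$ be a weight. For all large $N$ there is a regular admissible function
\begin{equation}\label{e:FN}
F_N=(1+\alpha_0)P^N+\gamma z_1+\sum_{i=1}^s\alpha_iq_i^N,
\end{equation}
whose coefficients depend on $N$ and satisfy $\delta_N\le\gamma\le2\delta_N$ and $|\alpha_i|\le3\delta_N$ for $0\le i\le s$, such that:
\begin{enumerate}
\item[(A)] For all but finitely many $c\in\C$, the number $c$ is a regular value of $F_N$, and $F_N^{-1}(c)$ is nonempty and irreducible.
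\item[(B)] $\displaystyle\int_{\Omega(F_N)\setminus D}w\,d\lambda\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta_N$. For $a=(a_0,\dots,a_s)\in\Delta^{s+1}$ consider the admissible function
\[
F_{N,a}=(1+\delta a_0)P^N+\delta z_1+\delta\sum_{i=1}^sa_iq_i^N
\]
and the integral
\[
I_N(a)=\int_{\Omega(F_{N,a})\setminus D}w\,d\lambda.
\]
We estimate the mean of $I_N$ with respect to normalized Lebesgue measure on $\Delta^{s+1}$.

Fix $z\in X\setminus D$. One of the functions $P,q_1,\dots,q_s$ has modulus $m(z)$ at $z$. As a function of the corresponding parameter $a_i$, the number $F_{N,a}(z)$ is affine, and its slope has modulus $\delta m(z)^N$. So, whatever the other parameters are, the inequality $|F_{N,a}(z)|<1$ confines $a_i$ to a disk of radius $\delta^{-1}m(z)^{-N}$. By Fubini's theorem, the mean of $I_N$ is at most
\[
J_N=\int_{\{m\ge1\}}\min\big(1,\,e^{2\sqrt N}m^{-2N}\big)\,w\,d\lambda.
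\]

We claim that $J_N\to0$. The integrand tends to zero where $m>1$, and the set $\{m=1\}$ has measure zero. On the compact set $\{1\le m\le2\}$ the integrand is bounded by $w$. For $N\ge9$ we have $e^{2\sqrt N}\le2^N$. Hence, by \eqref{e:growth}, on $\{m>2\}$ the integrand is at most $C'm^{k-N}$. For $N\ge k+2n+1$ this is at most $C'\max(1,\|z\|/R)^{-2n-1}$, which is integrable on $\C^n$. The claim follows by dominated convergence. For large $N$, the set of parameters $a$ with $I_N(a)\le J_N$ has positive measure.

Next we apply Theorem \ref{t:bertini} to $\varphi=(z_1,P^N,q_1^N,\dots,q_s^N)$. This map has finite fibers, because its components include $(z_i/R)^N$ for all $i\le n$. So its image has dimension $n\ge2$. The Zariski open set in the theorem can be taken invariant under scalar multiplication, and then it meets the hyperplane $\{b_1=\delta\}$. It follows that, for $a$ outside a proper algebraic set, all but finitely many fibers of $F_{N,a}$ are nonempty and irreducible. We choose such an $a$ with $I_N(a)\le J_N$.

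A regular function on $X$ has only finitely many critical values. So we can choose $t\in[1,1+\delta]$ such that $F_N=tF_{N,a}$ has no critical value of modulus one. This function has the form \eqref{e:FN} with the stated bounds, and it satisfies (A). It satisfies (B) because $\Omega(F_N)\subset\Omega(F_{N,a})$.
\end{proof}

\section{Properties of the sets $\Omega(F_N)$}

\noindent
Let $F_N$ be the functions of Lemma \ref{l:choice}. We first show that the sets $\Omega(F_N)$ are almost parabolic when seen from a fixed compact subset of $D$.

\begin{lemma}\label{l:liouville}
Let $L\subset D$ be a compact set containing $\overline B$. Then $L\subset\Omega(F_N)$ for large $N$, and $\omega(L,\Omega(F_N))\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
On $L$ we have $m\le\theta$ for some $\theta<1$. Since $\theta^N=o(\delta_N)$, formula \eqref{e:FN} gives
\begin{equation}\label{e:linear}
\sup_L|F_N-\gamma z_1|=o(\gamma).
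\end{equation}
In particular, $L\subset\Omega(F_N)$ for large $N$.

Let $p$ be the center and $\rho$ the radius of $B$, and put $c_0=\gamma p_1$. We apply \eqref{e:linear} and Rouch\'e's theorem on the disk $\{p+(\zeta,0,\dots,0):|\zeta|\le\rho\}$. For large $N$ we obtain the first of the inclusions
\begin{equation}\label{e:disks}
F_N(B)\supset\{|c-c_0|<\gamma\rho/2\},\qquad F_N(L)\subset\{|c-c_0|\le S\gamma\}.
\end{equation}
The second follows directly from \eqref{e:linear}, with a constant $S\ge\rho$ independent of $N$. We take $N$ so large that also $|c_0|<1/2$ and $S\gamma<1/2$.

Let $u$ be plurisubharmonic on $\Omega(F_N)$, with $-1\le u\le0$ and $u=-1$ on $B$. Let $T\subset\C$ be the finite exceptional set in (A). For $c\in\Delta\setminus T$ the whole fiber $F_N^{-1}(c)$ lies in $\Omega(F_N)$, and it is a smooth irreducible affine variety. By Lemma \ref{l:alg}, $u$ takes a constant value $v(c)$ on it. Near each such $c$ the map $F_N$ has a holomorphic section $\sigma$, and $v=u\circ\sigma$. Thus $v$ is bounded and subharmonic on $\Delta\setminus T$, and it extends to a subharmonic function $v\le0$ on $\Delta$. The plurisubharmonic functions $u$ and $v\circ F_N$ agree outside a proper analytic set, and therefore everywhere on $\Omega(F_N)$.

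By \eqref{e:disks}, $v=-1$ on the disk $\{|c-c_0|\le\gamma\rho/4\}$. The maximum principle gives
\[
v(c)\le-\frac{\log(2|c-c_0|)}{\log(\gamma\rho/2)}\qquad\text{for }\ \frac{\gamma\rho}4\le|c-c_0|\le\frac12.
\]
Using \eqref{e:disks} again, we conclude that
\[
\omega(L,\Omega(F_N))\le1-\frac{\log(2S\gamma)}{\log(\gamma\rho/2)}.
\]
The right-hand side tends to zero, because $\gamma\to0$.
\end{proof}

The second property is that the boundary moves very little in the region where the polynomials $q_i$ are small.

\begin{lemma}\label{l:smooth}
Assume that $P$ is regular, and let $r$ be a defining function of $\Omega(P)$. Let $Q$ be a closed polydisk on which $\max_i|q_i|<1$. Then for large $N$ there are defining functions $r^{(N)}$ of $\Omega(F_N)$ such that $r^{(N)}\to r$ in $C^k(Q)$ for every $k$.
\end{lemma}

\begin{proof}
Choose an open polydisk $V\supset Q$ with $\max_i|q_i|<1$ on $\overline V$. Write
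\[
F_N=(1+\alpha_0)P^N+e_N.
\]
The polynomials $e_N$ are $O(\delta_N)$ in $C^k(\overline V)$ for every $k$.

Put $h=\log|P|$, with values in $[-\infty,+\infty]$. The functions $r$ and $h$ have the same sign, and their differentials do not vanish on their common zero set. Hence $r=\mu h$ on $\{0<|P|<\infty\}$, where $\mu$ is smooth and positive. On $V\cap\{|h|<3/N\}$ we have $|P^{-N}|\le e^3$. So for large $N$ we can write there
\[
\frac1N\log|F_N|=h+s_N,\qquad s_N=\frac1N\log\big|1+\alpha_0+e_NP^{-N}\big|.
\]
Here $s_N=O(\delta_N/N)$, and the derivatives of $s_N$ of order $k$ are $O(N^k\delta_N)$.

Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define on $V$
\[
g_N=r+\chi(Nh)\,\mu\,s_N,
\]
where the last term is understood to be zero for $|h|\ge2/N$. The derivatives of $g_N-r$ of order at most $k$ are $O(N^k\delta_N)$, so they tend to zero uniformly on $V$.

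We check that $g_N$ defines $\Omega(F_N)$ in $V$ when $N$ is large. Where $|h|\le1/N$ we have $g_N=(\mu/N)\log|F_N|$. Where $|h|\ge1/N$, the function $g_N$ has the sign of $h$, because $|s_N|<1/N$. So does $\log|F_N|$: indeed,
\[
|F_N|\ge(1-3\delta_N)e-O(\delta_N)>1\quad\text{if }h\ge1/N,
\]
\[
|F_N|\le(1+3\delta_N)e^{-1}+O(\delta_N)<1\quad\text{if }h\le-1/N.
\]
Thus $g_N$ and $\log|F_N|$ have the same sign throughout $V$. Their zeros lie in $\{|h|<1/N\}$, and $dg_N\ne0$ at these zeros because $F_N$ is regular.

Finally, take any defining function $\tilde r$ of $\Omega(F_N)$ and a smooth function $\psi$ with compact support in $V$, with $0\le\psi\le1$ and with $\psi=1$ near $Q$. Then $r^{(N)}=\psi g_N+(1-\psi)\tilde r$ is a defining function of $\Omega(F_N)$, and it equals $g_N$ near $Q$.
\end{proof}

Taking $P'=F_N$ with $N$ large and combining Lemmas \ref{l:exh}, \ref{l:choice}, \ref{l:liouville} and \ref{l:smooth}, we arrive at the inductive step of our construction.

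\begin{proposition}\label{p:step}
Let $L\subset D$ be a compact set containing $\overline B$, let $w$ be a weight, and let $\eta>0$. Then there is a regular admissible function $P'$ such that:
\begin{enumerate}
\item[(a)] $\displaystyle\int_{\Omega(P')\setminus D}w\,d\lambda<\eta$.
\item[(b)] There is an open set $W$ with $L\subset W\Subset\Omega(P')$ and $\omega(L,W)<\eta$.
\end{enumerate}
If $P$, $r$ and $Q$ are as in Lemma \ref{l:smooth} and $k\ge1$ is given, then one can require in addition:
\begin{enumerate}
\item[(c)] $\Omega(P')$ has a defining function $r'$ with $\|r'-r\|_{C^k(Q)}<\eta$.
\end{enumerate}
\end{proposition}

\section{Stability of the Bergman metric}

\noindent
Here we show that adding to $D$ a set of small weighted volume cannot decrease the Bergman metric by much. Since $D\Subset X$, we have $\A\subset A^2(D)$. The following lemma is proved by the standard argument based on convergence of kernels.

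\begin{lemma}\label{l:dense}
The algebra $\A$ is dense in $A^2(D)$.
\end{lemma}

\begin{proof}
The set $\mathcal D=\{(t,z)\in\C\times X:\log m(z)<{\rm Re}\,t\}$ is a pseudoconvex domain. Its slices $\mathcal D_t$ are bounded and depend only on ${\rm Re}\,t$, and $\mathcal D_0=D$. Fix $z\in D$. By Theorem \ref{t:bern}, $\log K_{\mathcal D_t}(z)$ is a finite convex function of real $t$ near $0$. In particular, it is continuous at $0$.

For $t>0$ put $f_t=K_{\mathcal D_t}(\cdot,z)$. Then $\|f_t\|^2_{L^2(D)}\le K_{\mathcal D_t}(z)$, and the reproducing property of $K_D$ gives
\[
\|f_t-K_D(\cdot,z)\|_{L^2(D)}^2=\|f_t\|^2_{L^2(D)}-2K_{\mathcal D_t}(z)+K_D(z)\le K_D(z)-K_{\mathcal D_t}(z).
\]
So $f_t\to K_D(\cdot,z)$ in $A^2(D)$ as $t\searrow0$.

Each $f_t$ is holomorphic near the compact set $\{m\le1\}$. The map $z\mapsto(z,1/G(z))$ takes this set to a compact subset of $\C^{n+1}$ that is defined by polynomial equations and by inequalities of the form $|p|\le1$ with $p$ a polynomial. Such a set is polynomially convex. By the Oka--Weil theorem, $f_t$ is a uniform limit on $\{m\le1\}$ of elements of $\A$. Therefore the closure of $\A$ in $A^2(D)$ contains all the functions $K_D(\cdot,z)$, and these span a dense subspace.
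\end{proof}

\begin{proposition}\label{p:bergman}
For every nonempty compact set $L\subset D$ there are a compact set $L'$ with $L\subset L'\subset D$ and a weight $w^*$ with the following property. Let $W\subset X$ be an open set such that
\[
L'\subset W\qquad\text{and}\qquad\int_{W\setminus D}w^*\,d\lambda\le\frac12.
\]
Then $K_W>0$, and every path in $W$ that starts in $L$ and leaves $L'$ has an initial segment which lies in $L'$ and has $\beta_W$-length at least $1$.
\end{proposition}

\begin{proof}
On each component of $D$, the function $m-1$ is a negative continuous plurisubharmonic exhaustion function. By Theorem \ref{t:hyper}, each component is Bergman complete. The set $L$ meets only finitely many components. Hence the set $L^+$ of points of $D$ at $\beta_D$-distance at most $2$ from $L$ is compact. A path that starts in $L$ and leaves $L^+$ has an initial segment in $L^+$ of $\beta_D$-length at least $2$. It is therefore enough to find $L'\supset L^+$ and $w^*$ such that
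\begin{equation}\label{e:half}
\beta_W\ge\tfrac12\beta_D\quad\text{on }L^+
\end{equation}
for all $W$ as in the statement.

Choose an open set $D'$ with $L^+\subset D'\Subset D$ and $K_{D'}\le2K_D$ on $L^+$, and put $L'=\overline{D'}$. Since $W\supset D'$, we have
\begin{equation}\label{e:K}
K_W\le2K_D\quad\text{on }L^+.
\end{equation}

By Lemma \ref{l:dense}, the space $A^2(D)$ has an orthonormal basis $f_1,f_2,\dots$ in $\A$ with $f_1$ constant. Let $H_k$ be the span of $f_1,\dots,f_k$, and define $M_k$ like $M_D$, but using only functions in $H_k$. The kernels $\sum_{l\le k}|f_l|^2$ converge to $K_D$ locally uniformly, together with all derivatives. By \eqref{e:beta}, $M_k\to M_D$ uniformly on $L^+\times\{|v|=1\}$. On this set $M_D$ is continuous and positive. So we can fix $k$ with $M_k^2\ge\frac34M_D^2$ there, and we put
\[
w^*=\sum_{l\le k}|f_l|^2.
\]

If $f\in H_k$ and $\|f\|_{L^2(D)}\le1$, then $|f|^2\le w^*$ on $X$, and hence $\|f\|^2_{L^2(W)}\le\frac32$. In particular, the constants belong to $A^2(W)$, so that $K_W>0$. Moreover,
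\[
M_W^2\ge\tfrac23M_k^2\ge\tfrac12M_D^2\quad\text{on }L^+.
\]
Together with \eqref{e:beta} and \eqref{e:K}, this gives \eqref{e:half}.
\end{proof}

\section{Construction of the domain $\Omega$}

\noindent
Let $E$ and $\varepsilon$ be as in the Main Theorem. We may assume that $\varepsilon\le1$. Choose $R_0$ with $E\subset U_{R_0}$. Since $E$ is polynomially convex, there are nonconstant polynomials $q_1,\dots,q_s$, with $q_i=z_i/R_0$ for $i\le n$, such that the set $D_0=\{\max_i|q_i|<1\}$ satisfies
\[
E\subset D_0,\qquad\lambda(D_0\setminus E)<\varepsilon/2.
\]
We take $A=2R_0$ in the definition of $G$ and put $P_0=c/G$, with $c>0$ so small that $|P_0|<1$ on $\overline U_{R_0}$. Then $D_0$ is the set $D$ of Section 3 for $P_0$ and $q_1,\dots,q_s$. We fix a ball $B$ with $\overline B\subset D_0$ and put $L_0=E\cup\overline B$.

We now construct, for $j\ge1$, regular admissible functions $P_j$, defining functions $r_j$ of $\Omega(P_j)$, and compact sets $L_j\subset\Omega(P_j)$ with $L_{j-1}\subset L_j$. Suppose that the construction has reached the index $j\ge0$. We proceed in three steps, the first of which is omitted for $j=0$.

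\vspace{2mm}
\textsc{Step 1.} Choose a closed polydisk $Q_j=\overline U_{\rho_j}$ containing $L_j$, with $\rho_j\ge j$. Put
\[
D_j=\Omega(P_j)\cap U_{2\rho_j}.
\]
This is the set $D$ of Section 3 for $P_j$ and $q_i=z_i/(2\rho_j)$, $1\le i\le n$. It contains $L_j$. Choose $\kappa_j\in(0,1)$ so small that every real function $g$ with $\|g-r_j\|_{C^1(Q_j)}\le\kappa_j$ satisfies
\begin{equation}\label{e:robust}
g<0\ \text{ on }L_j,\qquad g>0\ \text{ on }Z\cap Q_j,\qquad|g|+|dg|>0\ \text{ on }Q_j.
\end{equation}
This is possible because $r_j$ itself satisfies \eqref{e:robust}. For $j\ge2$ we also require that $\rho_j\ge\rho_{j-1}$ and $\kappa_j\le\kappa_{j-1}$.

\vspace{2mm}
\textsc{Step 2.} Proposition \ref{p:bergman}, applied to $D_j$ and $L_j$, gives a compact set $L_j'$ and a weight $w_j^*$. With $w_{-1}=0$, we define the weight
\[
w_j=w_{j-1}+w_j^*+\big(1+|z_1|^2+\dots+|z_n|^2\big)^j.
\]

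\textsc{Step 3.} Proposition \ref{p:step}, applied to $D_j$, $L_j'$ and $w_j$, gives a regular admissible function $P_{j+1}$, a defining function $r_{j+1}$ of $\Omega(P_{j+1})$, and an open set $W_j$ such that
\begin{equation}\label{e:a}
\int_{\Omega(P_{j+1})\setminus D_j}w_j\,d\lambda<2^{-j-2}\varepsilon,
\end{equation}
\begin{equation}\label{e:b}
L_j'\subset W_j\Subset\Omega(P_{j+1}),\qquad\omega(L_j',W_j)<\frac1{j+1},
\end{equation}
and, if $j\ge1$,
\begin{equation}\label{e:c}
\|r_{j+1}-r_j\|_{C^j(Q_j)}<2^{-j}\kappa_j.
\end{equation}
We complete the step by setting
\begin{equation}\label{e:L}
L_{j+1}=\overline W_j\cup\Big\{z\in\overline U_{j+1}:r_{j+1}(z)\le-\frac1{j+1}\Big\}.
\end{equation}
This is a compact subset of $\Omega(P_{j+1})$, and $L_j\subset L_j'\subset W_j\subset L_{j+1}$.

\vspace{2mm}
By \eqref{e:c}, the functions $r_j$ converge, locally uniformly with all derivatives, to a smooth function $r$ on $\C^n$. We define
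\[
\Omega=\{z\in\C^n:r(z)<0\}.
\]

\begin{lemma}\label{l:limit}
The function $r$ is a defining function of $\Omega$, and $\overline\Omega\subset X$. All the sets $L_j$ lie in $\Omega$, and every compact subset of $\Omega$ lies in one of them. Moreover,
\begin{equation}\label{e:tail}
\int_{\Omega\setminus D_j}w_j\,d\lambda<2^{-j-1}\varepsilon\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$, summing \eqref{e:c} gives $\|r-r_j\|_{C^1(Q_j)}\le\kappa_j$. So $g=r$ satisfies \eqref{e:robust} for every $j\ge1$. This shows that $r$ is a defining function, that $\overline\Omega\cap Z=\emptyset$, and that $L_j\subset\Omega$. On a compact subset of $\Omega$ we have $r_j\le-1/j$ for large $j$. By \eqref{e:L}, this subset lies in $L_j$ for large $j$.

Let $z\in\Omega\setminus D_j$. Then $z\in\Omega(P_k)$ for all large $k$. Let $l$ be the smallest integer $l\ge j$ with $z\in\Omega(P_{l+1})$. We claim that $z\notin D_l$. For $l=j$ this is our assumption, and for $l>j$ it follows from $D_l\subset\Omega(P_l)$ and the minimality of $l$. Thus
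\[
\Omega\setminus D_j\subset\bigcup_{l\ge j}\big(\Omega(P_{l+1})\setminus D_l\big).
\]
Since $w_j\le w_l$ for $l\ge j$, the estimate \eqref{e:tail} follows from \eqref{e:a}.
\end{proof}

\section{Proof of the Main Theorem}

\noindent
We verify the five assertions for the open set $\Omega$ of the previous section. Note that $E\subset L_0\subset\Omega$.

\begin{proof}
(1) Let $u$ be plurisubharmonic and bounded above on $\Omega$. We claim that
\begin{equation}\label{e:sup}
\sup_\Omega u=\sup_Bu.
\end{equation}
Otherwise, after adding a constant to $u$ and multiplying by a positive number, we have $\sup_\Omega u=0$ and $u\le-1$ on $B$. Since $W_j\subset\Omega$, it follows from \eqref{e:b} that $u<-1+1/(j+1)$ on $L_j$. The sets $L_j$ increase and cover $\Omega$. Hence $u\le-1$ on $\Omega$, which is a contradiction.

Apply \eqref{e:sup} to the function that equals $0$ on the component of $\Omega$ containing $B$ and equals $1$ on the other components. This shows that $\Omega$ is connected. For a general $u$, equality \eqref{e:sup} and upper semicontinuity show that $u$ attains its maximum at a point of $\overline B\subset\Omega$. So $u$ is constant.

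\vspace{2mm}
(2) By Lemma \ref{l:limit}, $\partial\Omega=\{r=0\}$ is a smooth hypersurface. Let $p\in\partial\Omega$. Since $dr(p)\ne0$, there are points $p_j\to p$ with $r_j(p_j)=0$. The Levi form of $r_j$ vanishes on the complex tangent space of $\partial\Omega(P_j)$ at $p_j$, and $r_j\to r$ in $C^2$ near $p$. Hence the Levi form of $r$ vanishes on the complex tangent space of $\partial\Omega$ at $p$. So $\partial\Omega$ is Levi flat, and in particular $\Omega$ is pseudoconvex.

\vspace{2mm}
(3) Since $w_0\ge1$, the estimate \eqref{e:tail} gives
\[
\lambda(\Omega\setminus E)\le\lambda(\Omega\setminus D_0)+\lambda(D_0\setminus E)<\varepsilon.
\]
The square of the modulus of a polynomial of degree at most $j$ is bounded by a constant times $w_j$. It is integrable over $\Omega\setminus D_j$ by \eqref{e:tail}, and over $D_j$ because $D_j$ is bounded.

\vspace{2mm}
(4) By (3), the space $A^2(\Omega)$ contains the affine functions. So $K_\Omega>0$, and $\beta_\Omega$ is a metric by \eqref{e:beta}. By Lemma \ref{l:limit}, the set $W=\Omega$ satisfies the hypotheses of Proposition \ref{p:bergman} for every $D_j$ and $L_j$. Hence a path in $\Omega$ that starts in $L_j$ either stays in $L_j'\subset L_{j+1}$, or has an initial segment in $L_{j+1}$ of length at least $1$. By induction on $k$, a path that starts in $L_j$ and has $\beta_\Omega$-length less than $k$ stays in $L_{j+k}$. Thus all balls of the Bergman distance are relatively compact in $\Omega$, and the Bergman metric is complete.

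\vspace{2mm}
(5) Let $k_Y$ denote the infinitesimal Kobayashi metric of a manifold $Y$. The Kobayashi distance is its integrated form \cite{Ro}. The manifold $X$ is a product of twice punctured planes, so it is complete hyperbolic. Since $k_\Omega\ge k_X$, the domain $\Omega$ is hyperbolic.

Suppose that $\Omega$ has a Cauchy sequence that does not converge in $\Omega$. Joining the points of a suitable subsequence, we obtain a path $\Gamma:[0,\infty)\to\Omega$ of finite $k_\Omega$-length. Its $k_X$-length is also finite, so $\Gamma(t)$ converges to a point $p\in X$, and necessarily $p\in\partial\Omega$.

The Levi flat hypersurface $\partial\Omega$ is foliated by complex hypersurfaces. The leaf through $p$ provides a neighborhood $V\subset X$ of $p$ and a holomorphic function $f:V\to\Delta$ with $f(p)=0$ and $f^{-1}(0)\subset\partial\Omega$. Since $X$ is hyperbolic, there are a smaller neighborhood $V'$ of $p$ and a number $\rho\in(0,1)$ such that every holomorphic map $\phi:\Delta\to X$ with $\phi(0)\in V'$ satisfies $\phi(\Delta_\rho)\subset V$. If $\phi$ takes its values in $\Omega$, then $f\circ\phi$ maps $\Delta_\rho$ into $\Delta\setminus\{0\}$. Therefore
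\[
k_\Omega(z;v)\ge\rho\,k_{\Delta\setminus\{0\}}\big(f(z);df_z(v)\big)\qquad\text{for }z\in\Omega\cap V'.
\]
The punctured disk is complete and $f(\Gamma(t))\to0$. So $\Gamma$ has infinite length, which is a contradiction. Thus $\Omega$ is Kobayashi complete.

Finally, let $\pi:\Delta^n\to X$ be the universal covering, and let $\widetilde\Omega$ be a component of $\pi^{-1}(\Omega)$. Then $\pi:\widetilde\Omega\to\Omega$ is a Galois covering. A covering space of a Stein manifold is Stein, so $\widetilde\Omega$ is a bounded pseudoconvex domain. The metric that Theorem \ref{t:ke} provides on $\widetilde\Omega$ is unique, and hence invariant under the deck transformations. It descends to a complete K\"ahler--Einstein metric on $\Omega$. This finishes the proof.
\end{proof}

\begin{remark}
The hypersurface $Z$ is needed only for assertion (5). One can run the same construction with $X=\C^n$, with $\A=\C[z_1,\dots,z_n]$, with nonconstant polynomials as admissible functions, and with $P_0=z_1/(2R_0)$. The polynomial hull of $L_j'$ is then a compact subset of $D_j$, and we may use it in place of $L_j'$. The resulting domain is exhausted by polynomially convex compact sets. So there are {\it Runge} domains with properties (1)--(4).
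\end{remark}

\begin{remark}
For $n=2$ the Levi flatness in (2) is forced. If a pseudoconvex domain in $\C^2$ has a smooth boundary that is not Levi flat, then it has a strictly pseudoconvex boundary point. The maximum of a local plurisubharmonic peak function at this point and a suitable constant extends to a nonconstant bounded plurisubharmonic function on the domain.
\end{remark}

\begin{remark}
Our domains have infinite-dimensional Bergman spaces. We do not know whether a parabolic pseudoconvex domain in $\C^2$ can have a nonzero Bergman space of finite dimension. Our method also leaves open Yuan's problem \cite{Yu} of finding a pseudoconvex domain in $\C^2$ whose Bergman space has finite dimension $d\ge2$.
\end{remark}

\end{document}
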